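\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm}

\newcommand{\Dir}{\operatorname{Dir}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Tangent cones in Wasserstein space]{A short proof of Lott's
theorem on tangent cones in Wasserstein space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lott determined the tangent cone of the Wasserstein space of a compact
Riemannian manifold at a measure that is absolutely continuous on a
submanifold. We give a short proof of his theorem, based on extending a
single potential off the submanifold in many different ways.
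\end{abstract}

\maketitle

\section{Introduction} \label{section1}

Let $M$ be a smooth closed connected Riemannian manifold, and let $P(M)$
be its space of Borel probability measures, with the quadratic
Wasserstein metric $W_2$. A minimizing geodesic in $P(M)$ moves mass
along geodesics of $M$, so its initial velocity is a probability measure
on $TM$. Completing the space of initial velocities at $\mu$ gives the
tangent cone $T_\mu P(M)$. Our general reference for optimal transport
is \cite{Villani}.

These cones were studied by Lott and Villani when $M$ has nonnegative
curvature \cite[Appendix A]{Lott-Villani}, and by Ohta \cite{Ohta} and
Gigli \cite{Gigli} in general. If $\mu$ has a density on $M$ then the
cone is a Hilbert space of gradients. If $\mu$ is singular then mass may
split, and the cone need not be linear. Lott found the cone when $\mu$
lives on a submanifold \cite[Theorem 1.1]{Lott}.

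Let $S \subset M$ be a smooth embedded submanifold, and let
$\mu \in P(M)$ be absolutely continuous with respect to $\dvol_S$. We
write $\nabla$ for the gradient on $M$ and $\nabla^S$ for the gradient
of the restriction to $S$.

\begin{theorem}[Lott] \label{main}
There is an isometry of metric cones
\begin{equation} \label{splitting}
T_\mu P(M) \cong H \oplus \int_S P_2(N_sM) \: d\mu(s),
\end{equation}
in which
\begin{itemize}
\item $H$ is the closure of $\{\nabla^S f : f \in C^\infty(M)\}$ in
$L^2(TS, d\mu)$,
\item $N_sM$ is the orthogonal complement of $T_sS$ in $T_sM$, and
\item $P_2(N_sM)$ is the quadratic Wasserstein space of $N_sM$, a cone
under the dilations of $N_sM$.
\end{itemize}
\end{theorem}

A point on the right of (\ref{splitting}) is a pair $(X, \sigma)$, where
$X \in H$ and $\sigma_s \in P_2(N_sM)$ is a measurable family with
$\mu$-integrable second moments, taken modulo null sets. The squared
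distance between two such pairs is
\begin{equation} \label{metric}
\int_S \left( |X^1(s) - X^2(s)|^2 + W_2^2(\sigma^1_s, \sigma^2_s) \right)
d\mu(s).
\end{equation}
Lott assumes that $\supp(\mu) = S$. In that case $S$ is compact, so its
smooth functions extend to $M$ and $H$ is the closure of the space of
gradient fields of $S$. We will need neither this assumption nor the
compactness of $S$. A boundary of $S$, being $\mu$-null, can be
discarded.

The main work in \cite{Lott} is to show that the normal component of the
velocity is unconstrained. This is done by describing all geodesics from
$\mu$ in terms of subdifferentials of semiconvex functions on $S$, using
localization estimates and the strict convexity of the squared distance
along $S$ \cite[Lemma 3.6 and Proposition 3.14]{Lott}. We avoid that
description by the following observation. The inequality that certifies
optimality of a transport from $\mu$ involves only the values of the
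potential on $S$. Hence we may extend the potential to $M$
\emph{differently for each velocity vector}, so that the given vector
becomes the gradient of a smooth function. It then satisfies the
inequality for a short time. No uniform bound on this time is required,
since dominated convergence disposes of the vectors for which it is too
short. Thus no estimate on the geometry of $S$ or $M$ enters the proof.

Several ingredients are known. Lemma \ref{smooth} is the standard fact
that small smooth functions are optimal potentials; see
\cite[Theorem 13.5]{Villani}, \cite[Lemma 2.9]{Gigli} and \cite{Glaudo}.
We prove it by the method of characteristics. The tangential constraint
comes, as in \cite{Lott}, from McCann's argument with duality and first
variation \cite{McCann}. Gigli split mass by using different
subgradients of one potential \cite[Section 2]{Gigli}. Functions
vanishing on $S$ are used by Cavalletti, Cecchi and Lerario \cite{CCL}
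to split the \emph{linear} tangent space into tangential and normal
parts; for the position of that space in the cone, see
\cite[Section 6]{Gigli} and \cite{Lenze}. In $\R^n$, Aussedat
\cite{Aussedat} has described the centred part of the cone at an
arbitrary measure, through a study of convex cones of measure fields and
Zaj\'{\i}\v{c}ek's theorem on singularities of convex functions.

The paper is organized as follows. Section \ref{section2} contains two
lemmas of Riemannian geometry. Theorem \ref{main} is proved in
Subsections \ref{transport} and \ref{cone}, starting, as Lott does, from
Gigli's general formula for the metric of $T_\mu P(M)$. Subsection
\ref{addendum} is optional; it shows that this citation can also be
removed.

\section{First variation} \label{section2}

For $s \in S$ and $v \in T_sM$, let $v^T$ be the orthogonal projection
of $v$ to $T_sS$.

\begin{lemma} \label{variation}
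Let $s \in S$, $v \in T_sM$ and $x = \exp v$, with $d(s,x) = |v|$.
Suppose that $g : S \rightarrow \R$ is differentiable at $s$, and that
$s$ minimizes $g + \frac12 d^2(\cdot, x)$ on $S$. Then
$v^T = \nabla^S g(s)$.
\end{lemma}
\begin{proof}
Take a smooth curve $c$ in $S$ with $c(0) = s$. Vary the geodesic
$\gamma_0(r) = \exp(rv)$, $r \in [0,1]$, smoothly through paths
$\gamma_u$ from $c(u)$ to $x$. The energy
$e(u) = \frac12 \int_0^1 |\gamma_u'|^2 \, dr$ is at least
$\frac12 d^2(c(u), x)$, with equality at $u = 0$. So $g(c(u)) + e(u)$ is
minimal at $u=0$. The first variation formula gives
$e'(0) = - \langle v, c'(0) \rangle$. Hence $\nabla^S g(s) - v$ is
orthogonal to $c'(0)$, which is an arbitrary vector of $T_sS$.
\end{proof}

\begin{lemma} \label{smooth}
Given $F \in C^\infty(M)$, there is an $\epsilon > 0$ such that for all
$t \in (0, \epsilon)$ and $s, y \in M$, the vector $v = \nabla F(s)$
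satisfies
\begin{equation} \label{ambient}
tF(s) + \frac12 t^2 |v|^2 \le tF(y) + \frac12 d^2(y, \exp tv).
\end{equation}
\end{lemma}
\begin{proof}
The maps $\Phi_t(y) = \exp(t \nabla F(y))$ converge to the identity in
$C^1$ as $t \rightarrow 0$. Diffeomorphisms of a closed manifold form a
$C^1$-open set \cite[Chapter 2, \S 1]{Hirsch}, so $\Phi_t$ is injective
for $t$ less than some $\epsilon$. Put $x = \Phi_t(s)$. Let $y \in M$
minimize the right-hand side of (\ref{ambient}), and choose $w \in T_yM$
with $\exp w = x$ and $|w| = d(y,x)$. Lemma \ref{variation}, with $M$ in
place of $S$, gives $w = t \nabla F(y)$. Thus $\Phi_t(y) = \Phi_t(s)$,
so $y = s$ and $w = tv$. The minimum is therefore the left-hand side of
(\ref{ambient}).
\end{proof}

\section{Tangent cones} \label{section3}

\subsection{Transport from a submanifold} \label{transport}

Let $P_2(TM)_\mu$ be the set of probability measures $\nu$ on $TM$ that
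project to $\mu$ and have $\|\nu\|^2 = \int |v|^2 \, d\nu < \infty$.
From now on, $s$ denotes the base point of a vector $v$. Disintegrating
$\nu$ over $\mu$ into measures $\nu_s \in P_2(T_sM)$, put
\begin{equation} \label{fibered}
W_\mu^2(\nu^1, \nu^2) = \int_S W_2^2(\nu^1_s, \nu^2_s) \: d\mu(s).
\end{equation}

Let $\mu_t$ be the image of $\nu$ under $v \mapsto \exp tv$. We always
have $W_2(\mu_a, \mu_b) \le |a-b| \, \|\nu\|$. Define $\Dir_\mu$ to be
the set of $\nu \in P_2(TM)_\mu$ for which
\begin{equation} \label{dir}
W_2(\mu, \mu_\epsilon) = \epsilon \|\nu\| \quad
\text{for some } \epsilon > 0.
\end{equation}
By the triangle inequality, (\ref{dir}) says that
$\{\mu_t\}_{t \in [0,\epsilon]}$ is a minimizing geodesic of speed
$\|\nu\|$. Every constant-speed minimizing geodesic from $\mu$ arises in
this way \cite[Proposition 2.10]{Lott-Villani}.

\begin{proposition} \label{prop}
Let $\nu \in P_2(TM)_\mu$. \\
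a. If there is an $f \in C^\infty(M)$ with $v^T = \nabla^S f(s)$ for
$\nu$-almost all $v$, then $\nu$ is a $W_\mu$-limit of elements of
$\Dir_\mu$. \\
b. If $\nu \in \Dir_\mu$, then there is an $X \in H$ with $v^T = X(s)$
for $\nu$-almost all $v$.
\end{proposition}
\begin{proof}
a. For $t > 0$, define a continuous function on $M$ and a closed subset
of $TM|_S$ by
\begin{align*}
\eta_t(x) & = \inf_{y \in S} \left( tf(y) + \tfrac12 d^2(y,x) \right), \\
A_t & = \left\{ v \in TM|_S \: : \:
tf(s) + \tfrac12 t^2 |v|^2 \le \eta_t(\exp tv) \right\}.
\end{align*}
Any $\nu' \in P_2(TM)_\mu$ that is concentrated on $A_t$ lies in
$\Dir_\mu$. Indeed, every coupling $q$ of $\mu$ with the corresponding
measure $\mu'_t$ satisfies
\[
\frac12 \int d^2(y,x) \: dq(y,x) \ge
\int \eta_t \: d\mu'_t - t \int f \: d\mu \ge \frac12 t^2 \|\nu'\|^2.
\]

Now fix one vector $v \in TM|_S$ with $v^T = \nabla^S f(s)$. The normal
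vector $v - \nabla f(s)$ equals $\nabla h(s)$ for some
$h \in C^\infty(M)$ that vanishes on $S$: in a chart at $s$ in which $S$
is a linear subspace, take a suitable linear function vanishing on that
subspace and multiply it by a cutoff. Then $F = f+h$ agrees with $f$ on
$S$, and $\nabla F(s) = v$. Restricting (\ref{ambient}) to $y \in S$
shows that $v \in A_t$ for all sufficiently small $t$, depending on $v$.

Define $R_t(v) = v$ if $v \in A_t$, and $R_t(v) = \nabla f(s)$
otherwise. For small $t$, Lemma \ref{smooth} with $F = f$ gives
$\nabla f(s) \in A_t$ for all $s \in S$ at once, so
$(R_t)_* \nu \in \Dir_\mu$. Since $R_t$ preserves base points,
\[
W_\mu^2 \left( \nu, (R_t)_* \nu \right) \le
\int_{\{v \notin A_t\}} |v - \nabla f(s)|^2 \: d\nu(v).
\]
By the preceding paragraph and dominated convergence, this tends to zero
with $t$.

b. By (\ref{dir}), both inequalities in
\[
W_2^2(\mu, \mu_\epsilon) \le \int d^2(s, \exp \epsilon v) \: d\nu(v)
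\le \epsilon^2 \|\nu\|^2
\]
are equalities. So $d(s, \exp \epsilon v) = \epsilon |v|$ almost
everywhere, and the law $q$ of $(s, \exp \epsilon v)$ is an optimal
coupling. Kantorovich duality \cite[Theorem 5.10]{Villani} provides a
function $g : M \rightarrow \R$ such that $s$ minimizes
$g + \frac12 d^2(\cdot, x)$ for $q$-almost all $(s,x)$. It is a supremum
of functions of the form $\mathrm{const.} - \frac12 d^2(\cdot,x)$, and
hence is Lipschitz. As $\mu \ll \dvol_S$, Rademacher's theorem shows
that $g|_S$ is differentiable $\mu$-almost everywhere. Lemma
\ref{variation} now gives $\epsilon v^T = \nabla^S g(s)$ for
$\nu$-almost all $v$.

To see that $\nabla^S g \in H$, mollify $g$ to get uniformly Lipschitz
functions $g_k \in C^\infty(M)$ that converge uniformly to $g$. The
fields $\nabla^S g_k$ are uniformly bounded and converge to $\nabla^S g$
as distributions on $S$. They therefore converge weak-$*$ in
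$L^\infty(TS, \dvol_S)$, and so weakly in $L^2(TS, d\mu)$. The closed
subspace $H$ is weakly closed, so we can take
$X = \epsilon^{-1} \nabla^S g$.
\end{proof}

\subsection{Identification of the cone} \label{cone}

The tangent cone $T_\mu P(M)$ is the metric completion of the space of
constant-speed minimizing geodesics from $\mu$, where the distance
between two geodesics is
$\lim_{t \rightarrow 0^+} t^{-1} W_2(\mu^1_t, \mu^2_t)$ and geodesics at
distance zero are identified \cite[Section 3]{Ohta},
\cite[Section 3]{Gigli}. By the law of cosines, this distance is the
cone metric associated to the angle. The homotheties rescale the speed.
Gigli showed, for any measure in $P(M)$, that
\begin{equation} \label{gigli}
\lim_{t \rightarrow 0^+} \frac{W_2(\mu^1_t, \mu^2_t)}{t} =
W_\mu(\nu^1, \nu^2) \quad \text{for all } \nu^1, \nu^2 \in \Dir_\mu
\end{equation}
\cite[Theorem 5.5]{Gigli}. Thus $T_\mu P(M)$ is the completion of
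$(\Dir_\mu, W_\mu)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let ${\mathcal C}$ be the right-hand side of (\ref{splitting}). It is
complete, since a measurable orthonormal frame of the normal bundle
identifies its second factor with the space of $L^2$-maps from $(S,\mu)$
to the complete separable space $P_2(\R^m)$, where $m$ is the
codimension of $S$.

Send $(X, \sigma) \in {\mathcal C}$ to the measure $\nu$ with
$\nu_s = \delta_{X(s)} \otimes \sigma_s$ on $T_sM = T_sS \oplus N_sM$. A
coupling of two such fiber measures is just a coupling of their normal
factors, so (\ref{fibered}) becomes (\ref{metric}). This embeds
${\mathcal C}$ isometrically in $P_2(TM)_\mu$, compatibly with
dilations. By Proposition \ref{prop}.b, the image contains $\Dir_\mu$.
By Proposition \ref{prop}.a, the closure of $\Dir_\mu$ contains the
pairs $(\nabla^S f, \sigma)$ with $f \in C^\infty(M)$, and these are
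dense in ${\mathcal C}$ by the definition of $H$. Hence ${\mathcal C}$
is the completion of $\Dir_\mu$.
\end{proof}

\begin{remark}
When $S$ is compact, one gets the same space $H$ from Lipschitz
functions on $S$. Such functions have Lipschitz extensions to $M$, to
which the last step in the proof of Proposition \ref{prop}.b applies.
\end{remark}

\subsection{Distances between geodesics} \label{addendum}

For a reader who prefers not to quote (\ref{gigli}), we derive it for
our measure $\mu$ from Proposition \ref{prop}.b, whose proof did not use
it. By disintegration and measurable selection of optimal couplings
\cite[Corollary 5.22]{Villani}, $W_\mu^2(\nu^1, \nu^2)$ is the minimum
of $\E |v^1 - v^2|^2$ over random vectors $v^1, v^2$ that have laws
$\nu^1, \nu^2$ and a common base point. For such a pair,
$t^{-1} d(\exp tv^1, \exp tv^2)$ tends to $|v^1 - v^2|$ and is at most
$|v^1| + |v^2|$. Dominated convergence bounds the upper limit in
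(\ref{gigli}) by $W_\mu(\nu^1, \nu^2)$.

For the other inequality, let $t_k \rightarrow 0$ realize the lower
limit. By the gluing lemma, there are random vectors $v^i_k$ of law
$\nu^i$, based at points $s^i_k \in S$, such that the points
$x^i_k = \exp(t_k v^i_k)$ couple $\mu^1_{t_k}$ and $\mu^2_{t_k}$
optimally. Embed $M$ smoothly in some $\R^N$, solely in order to
subtract points, and put $z_k = (s^1_k - s^2_k)/t_k$. The triangle
inequality shows that $z_k$ is bounded in $L^2$. By the theorems of
Prokhorov and Skorokhod, after passing to a subsequence and changing the
probability space, $(v^1_k, v^2_k, z_k)$ converges almost surely to some
$(v^1, v^2, z)$. Here $v^1, v^2$ have laws $\nu^1, \nu^2$ and a common
base point $s \in S$. The vector $z$ is square-integrable, and it lies
in $T_sS$ because it is a limit of rescaled secants of $S$.

For $f \in C^\infty(M)$, the random variables
$(f(s^1_k) - f(s^2_k))/t_k$ have mean zero, are bounded in $L^2$ and
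converge almost surely to $\langle \nabla^S f(s), z \rangle$. Hence
$\E \langle X(s), z \rangle = 0$ for $X = \nabla^S f$, and then for all
$X \in H$. Proposition \ref{prop}.b gives
$\E \langle v^1 - v^2, z \rangle = 0$. Finally,
$(x^1_k - x^2_k)/t_k \rightarrow z + v^1 - v^2$, so
$d(x^1_k, x^2_k)/t_k$ converges to the Riemannian length of this vector.
By Fatou's lemma,
\[
\lim_{k \rightarrow \infty}
\frac{W_2^2(\mu^1_{t_k}, \mu^2_{t_k})}{t_k^2} \ge
\E |z + v^1 - v^2|^2 \ge \E |v^1 - v^2|^2 \ge W_\mu^2(\nu^1, \nu^2).
\]
This proves (\ref{gigli}).

\end{document}
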